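\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}

\numberwithin{equation}{section}

\begin{document}

\title{The isotopy area between curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy area between two curves on a surface is the least area that must be swept to deform one into the other. Chambers and Wang computed it for simple paths and left open the computation of the isotopy area, for which all intermediate curves must be simple. We solve this problem. For simple closed curves, and for systems of disjoint arcs, on a compact orientable surface, we prove that the two areas are equal and coincide with an edit distance generated by the removal of bigons. For paths with fixed interior endpoints, the ratio of the isotopy area to the homotopy area is unbounded. However, the isotopy area equals the least area of a homotopy that does not pass over the endpoints, and it can be computed in polynomial time. The same holds for drawings of a graph with fixed vertices.
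\end{abstract}

\maketitle

\section*{Introduction}

A natural way to compare two curves is to measure the effort needed to deform one into the other. Chambers and Wang \cite{CW} proposed to use the area swept by the deformation, counted with multiplicity. The resulting \emph{homotopy area} is insensitive to thin outliers and makes sense on any surface. They computed it in polynomial time for two simple paths with common endpoints on an orientable surface. Nie \cite{Nie} later treated arbitrary closed plane curves by means of a weighted version of the cancellation norm on free groups \cite{BGKM}. Geometric descriptions of the optimal homotopies were given in \cite{FKW,CFMMW}, and their existence was studied through Plateau's problem in \cite{BKKV}.

In these works the intermediate curves may cross themselves, even when the two given curves are simple. If they represent the boundary of a region, or the edges of a planar map, such crossings are not acceptable. This leads to the \emph{isotopy area}, in which only deformations through simple curves compete. The problem of computing it was raised in \cite{CW}.

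The difficulty is that the parts of a curve obstruct one another: a strand cannot be moved until the strands in its way have been cleared. The classical proof that homotopic simple curves are isotopic \cite{Ep} removes bigons in an arbitrary order, with no control on the area. When the cost of a deformation is the maximal length of an intermediate curve, Chambers and Liokumovich \cite{CL} showed that homotopies of simple closed curves can be converted into isotopies at an arbitrarily small loss. Their construction may run through the given homotopy back and forth many times, so it does not control the area either.

Our first main result is that the obstructions cost nothing (Theorem \ref{main}). For simple closed curves, and for systems of disjoint arcs ending on the boundary, the isotopy area equals the homotopy area. Both are equal to an edit distance, in which one curve is brought to the other by removing bigons and each removal costs the area of the bigon. To find a bigon that can be removed at no loss, we regard a homotopy as a singular surface in the product of the given surface with an interval. The least area version of Dehn's lemma, due to Meeks and Yau \cite{MY}, makes this surface embedded, and an outermost arc then provides the bigon.

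Our second main result concerns the setting of \cite{CW}, that of paths with fixed interior endpoints. Here the equality fails by an arbitrarily large factor, already in the plane (Example \ref{gap}). We show that the only cause is the freedom of a homotopy to pass over the endpoints. More generally, the isotopy area between two isotopic drawings of a graph is the sum of the areas that the edges would need separately, if each of them had to avoid only the vertices (Theorem \ref{graphs}). This yields a polynomial time algorithm for the isotopy area and for an optimal sequence of moves (Theorem \ref{algorithm}).

Section \ref{systems} fixes the terminology. Section \ref{edit} introduces the edit deformations and realizes them by isotopies. In Section \ref{fillings} we replace area by a weighted count of points and derive the form of Dehn's lemma that we need. Section \ref{equality} proves that the three distances coincide. Section \ref{vertices} deals with paths and graphs, and Section \ref{computation} with the algorithm.

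Some questions are not treated here. We do not consider non-orientable surfaces, or graphs whose vertices may move. For closed curves, Theorem \ref{main} holds on every compact orientable surface, but we give an algorithm only in the plane and on surfaces with boundary. We have also made no attempt to match the running time obtained in \cite{CW} for the homotopy area.

\section{Curve systems and swept area}\label{systems}

Throughout, $\Sigma$ is a compact, connected, oriented smooth surface, possibly with boundary. It carries a measure $\mu$ with bounded positive density, such as the area of a Riemannian or polyhedral metric. We write $I=[0,1]$. All maps are piecewise smooth, and the curves to be compared have no cusps. A \emph{singular} disc or annulus is a map from a disc or an annulus, not necessarily injective.

\begin{defi}
A \emph{curve system} is either one simple closed curve in the interior of $\Sigma$, or a union $P=P_1\cup\dots\cup P_m$ of disjoint properly embedded arcs. In the second case we fix $2m$ disjoint intervals in $\partial\Sigma$, called \emph{gates}, and assign one to each endpoint. Each endpoint is required to lie in the interior of its gate.
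\end{defi}

A \emph{homotopy} between two curve systems consists of a homotopy of each component. The endpoints of arcs may slide within their gates. Closed curves are unoriented, so a homotopy may reach its target with either orientation. An \emph{isotopy} is a homotopy that is injective, on the whole system, at each time.

\begin{defi}
The \emph{area} of a homotopy $H$ is
$$\Area(H)=\int_\Sigma \#H^{-1}(x)\,d\mu(x).$$
The \emph{homotopy area} $A_H(P,Q)$ and the \emph{isotopy area} $A_I(P,Q)$ are the infima of the areas of the homotopies and of the isotopies between $P$ and $Q$, respectively. The infimum of the empty set is $\infty$.
\end{defi}

By the area formula, $\Area(H)$ is the integral of the absolute Jacobian of $H$, as in \cite{CW}. Both $A_H$ and $A_I$ are symmetric and satisfy the triangle inequality, and $A_H\le A_I$.

\begin{defi}
A pair $(P,Q)$ of curve systems is \emph{generic} if $P\cap Q$ consists of finitely many transverse crossings in the interior of $\Sigma$ and, in the case of arcs, the two endpoints of each $Q_i$ lie on the same side of $P_i$ within their gates.
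\end{defi}

Any pair can be made generic, and its corners can be rounded, by isotopies of arbitrarily small area.

Curves in the plane are included by taking for $\Sigma$ a large round disc. Indeed, the retraction onto this disc does not increase the area of a homotopy. Hence $A_H$ is the same in the plane and in the disc, and an equality $A_H=A_I$ in the disc implies the same equality in the plane.

\section{Edit deformations of curve systems}\label{edit}

Let $(P,Q)$ be generic. We keep $P$ fixed and modify $Q$. A \emph{chord} is an arc $c\subset P$ whose interior is disjoint from $Q$ and whose two endpoints lie on the same component of $Q$. If $q\subset Q$ is an arc with the same endpoints, then $q\cup c$ is a simple closed curve.

\begin{lem}\label{position}
Suppose that $q\cup c$ bounds an embedded disc $B$. Then either $B\cap Q=q$, or $Q$ is a closed curve contained in $B$. In both cases $Q\setminus q$ leaves the two ends of $c$ on the same side of $c$.
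\end{lem}

\begin{proof}
The set $Q\setminus q$ is disjoint from $\partial B$. If $Q$ consists of arcs, every component of $Q\setminus q$ reaches $\partial\Sigma$, so it lies outside $B$. If $Q$ is closed, $Q\setminus q$ is connected, so it lies entirely inside or entirely outside $B$. At each end of $c$, the set $Q\setminus q$ is inside $B$ exactly when it leaves on the side of $c$ occupied by $B$. The last claim follows.
\end{proof}

\begin{defi}\label{moves}
The \emph{elementary deformations} of $Q$ are of three types.
\begin{itemize}
\item[(B)] Given $c$, $q$ and $B$ as in Lemma \ref{position}, replace $q$ by $c$. Then push the new curve off $c$, across a thin strip, to the side on which $Q\setminus q$ leaves $c$. The \emph{cost} is the area of $B$ plus the area of the strip.
\item[(S)] Suppose that $P\cap Q=\emptyset$. In the closed case, suppose that $P\cup Q$ bounds an embedded annulus. In the case of arcs, suppose that each $P_i\cup Q_i$, together with two subintervals of the gates, bounds an embedded disc $R_i$. Replace $Q$ by $P$. The cost is the area of the annulus, or the sum of the areas of the $R_i$.
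\item[(C)] Suppose that $P$ and $Q$ are disjoint closed curves, each bounding an embedded disc. Replace $Q$ by $P$. The cost is the sum of the areas of the two discs.
\end{itemize}
\end{defi}

A deformation of type (B) produces a generic pair with at least two crossings fewer.

\begin{defi}
A \emph{deformation} of $Q$ into $P$ is a finite sequence of elementary deformations of type (B), followed by one of type (S) or (C). Its cost is the sum of their costs. The \emph{edit distance} $d_E(P,Q)$ is the infimum of the costs of the deformations of $Q$ into $P$.
\end{defi}

\begin{prop}\label{realize}
Every deformation is realized by isotopies whose areas exceed its cost by an arbitrarily small amount. In these isotopies the endpoints of arcs move only during the last step, and do so monotonically. In particular, $A_I(P,Q)\le d_E(P,Q)$.
\end{prop}

\begin{proof}
A closed curve bounding an embedded disc can be shrunk inside it to a tiny circle, sweeping each point at most once. A tiny circle can be carried anywhere while sweeping arbitrarily little area. This realizes type (C).

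Consider type (B). If $B\cap Q=q$, we sweep $q$ across $B$. Otherwise $Q\setminus q$ divides $B$ into two discs, bounded by $Q$ and by $(Q\setminus q)\cup c$. We then shrink $Q$ in the first disc and let it grow again in the second. In both cases we finish by sweeping the strip.

For type (S) in the closed case, we sweep the annulus. In the case of arcs, let $j\ne i$. The curve $\partial R_j$ is disjoint from $\partial R_i$, and it contains points of $\partial\Sigma$ that are not in $R_i$. Thus $\partial R_j$ lies outside $R_i$, and vice versa. The discs $R_i$ are therefore disjoint, and we sweep each $Q_i$ across $R_i$.
\end{proof}

\section{Weighted fillings}\label{fillings}

Let $(P,Q)$ be generic, and let $X$ be a finite set of interior points of $\Sigma\setminus(P\cup Q)$, with weights $w(x)>0$. We consider maps $\varphi$ from compact surfaces to $\Sigma$ that send the boundary away from $X$ and are local diffeomorphisms near each preimage of $X$. The \emph{weight} of such a map is
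$$w(\varphi)=\sum_{x\in X}w(x)\,\#\varphi^{-1}(x).$$
For a subsurface $B\subset\Sigma$, we write $w(B)$ for the weight of the inclusion. Only finitely many weights occur below any given bound.

\begin{defi}
If $P$ and $Q$ are closed, a \emph{filling} is a singular annulus bounded by $P$ and $Q$. If they are systems of arcs, a filling consists of one singular disc for each $i$, bounded by the loop formed by $P_i$, $Q_i$ and two subintervals of the gates. We denote by $\delta(P,Q)$ the least total weight of a filling.
\end{defi}

A \emph{sampling} of $(P,Q)$ is obtained as follows. Take finitely many disjoint connected open sets $f$ in the interior of $\Sigma\setminus(P\cup Q)$, whose union has full measure. For example, take the faces of $P\cup Q$. Then choose one point $x_f$ in each of these sets, and put $w(x_f)=\mu(f)$.

\begin{lem}\label{lower}
For a sampling, $\delta(P,Q)$ does not depend on the choice of the points $x_f\in f$, and $\delta(P,Q)\le A_H(P,Q)$.
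\end{lem}

\begin{proof}
Any two choices of points differ by a diffeomorphism supported in the sets $f$, which proves the first claim. Let $H$ be a homotopy between $P$ and $Q$. By Sard's theorem, we can choose each $x_f$ so that $H$ is a local diffeomorphism near its preimages and
$$\mu(f)\,\#H^{-1}(x_f)\le\int_f\#H^{-1}(x)\,d\mu(x).$$
After straightening the paths traced by the endpoints in the gates, $H$ is a filling of weight at most $\Area(H)$.
\end{proof}

We use the following cases of the analytic Dehn lemma for planar domains.

\begin{theorem}[Meeks and Yau \cite{MY}]\label{meeksyau}
Let $M$ be a compact orientable Riemannian $3$-manifold with strictly convex boundary. Let $\Gamma\subset\partial M$ be a smooth simple closed curve bounding a singular disc, or a pair of disjoint such curves, with no prescribed orientations, bounding a singular annulus. Among the maps of compact planar surfaces, possibly disconnected, that are bounded by $\Gamma$, there is one of least area, and it is a smooth proper embedding.
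\end{theorem}

The embedded surface is thus a disc in the first case, and an annulus or a pair of discs in the second. We need a version in which area is replaced by a count of intersections with arcs, in the spirit of \cite{JR}. Let $\tau_x$, $x\in X$, be disjoint properly embedded arcs in $M$. The weight of a surface transverse to them is the number of its intersections with them, each intersection with $\tau_x$ being counted with weight $w(x)$.

\begin{lem}\label{dehn}
Let $M$ be a compact orientable $3$-manifold, and let $\Gamma\subset\partial M\setminus\bigcup_x\tau_x$ bound a singular disc (resp.\ annulus) $\varphi$ transverse to the arcs. Then $\Gamma$ bounds a properly embedded disc (resp.\ annulus or pair of discs) of weight at most $w(\varphi)$.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is smooth. Choose disjoint tubular neighborhoods $D^2\times I$ of the arcs, missing $\Gamma$. Take them so thin that $\varphi$ meets each of them in discs that project diffeomorphically onto $D^2$. Let $\rho_x\ge0$ be a smooth function, supported in the interior of $D^2$, with integral $w(x)$. Let $\kappa$ be the positive semidefinite tensor that equals the pull-back of $\rho_x(y)|dy|^2$ on the tube around $\tau_x$, and vanishes outside the tubes. The $\kappa$-area of a surface is
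$$\sum_{x\in X}\int_{D^2}\rho_x(y)\,n_x(y)\,dy,$$
where $n_x(y)$ is the number of its intersections with the fiber $\{y\}\times I$ of the tube around $\tau_x$. In particular, the $\kappa$-area of $\varphi$ is $w(\varphi)$.

Fix a Riemannian metric $h$ on $M$, and set $g_\eps=e^{2\psi_\eps}(\kappa+\eps h)$. Here $\psi_\eps$ is a smooth function with $0\le\psi_\eps\le\eps$, whose outward normal derivative is so large that $\partial M$ is strictly convex for $g_\eps$. The $g_\eps$-area of $\varphi$ tends to $w(\varphi)$ as $\eps\to0$. Since $g_\eps\ge\kappa$, Theorem \ref{meeksyau} provides an embedded surface $D$ of the required type whose $\kappa$-area is at most $w(\varphi)+o(1)$.

In each tube, choose a fiber $\{y_x\}\times I$ transverse to $D$ such that $w(x)n_x(y_x)\le\int\rho_xn_x$. Move this fiber onto $\tau_x$ by a diffeomorphism supported in the tube. The image of $D$ has weight at most $w(\varphi)+o(1)$. The possible weights form a discrete set, so for small $\eps$ this weight is at most $w(\varphi)$.
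\end{proof}

We apply the lemma to $M=\Sigma\times I$, with its corners rounded, and to $\tau_x=\{x\}\times I$. Let $P'$ be a parallel copy of $P$, so close to $P$ that no point of $X$ lies between them. In the case of arcs, we take each $P_i'$ on the side of $P_i$ that contains the endpoints of $Q_i$. Let $\Gamma\subset\partial M$ be the union of $Q\times\{1\}$, of $P'\times\{0\}$ and, for each gate $J$, of the segment in $J\times I$ that joins the two endpoints. Then
\begin{equation}\label{wall}
\Gamma\cap(P\times I)=(P\cap Q)\times\{1\}.
\end{equation}

\begin{prop}\label{embedded}
If $\delta(P,Q)<\infty$, then $\Gamma$ bounds a properly embedded surface $D\subset M$ of weight $\delta(P,Q)$. In the closed case, $D$ is an annulus or a pair of discs. In the case of arcs, it is a disjoint union of discs.
\end{prop}

\begin{proof}
A filling, completed by the strip between $P$ and $P'$, lifts to a singular surface in $M$ bounded by $\Gamma$, with the same weight. Conversely, a singular surface of the stated type bounded by $\Gamma$ projects to a filling with the same weight, again after adding the strip. In the case of a pair of discs, we first join them by a tube that misses the arcs $\tau_x$. The closed case now follows from Lemma \ref{dehn}.

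In the case of arcs, the lemma shows that each component $\Gamma_i$ of $\Gamma$ bounds an embedded disc $D_i$ that has least weight among all singular discs bounded by $\Gamma_i$. We make these discs disjoint by the usual exchange argument. Suppose that $D_1,\dots,D_{k-1}$ are disjoint. Choose $D_k$ in general position, with the fewest circles of intersection with them. If there is such a circle, take one that is innermost on some $D_j$, $j<k$. It bounds discs $E\subset D_j$ and $E'\subset D_k$, and the interior of $E$ misses $D_k$.

Since $(D_j\setminus E)\cup E'$ is a singular disc bounded by $\Gamma_j$, we have $w(E)\le w(E')$. Hence $(D_k\setminus E')\cup E$ is again an embedded disc of least weight. After a small push off $D_j$, it has fewer circles of intersection, which is a contradiction.
\end{proof}

\section{Equality of the three distances}\label{equality}

The aim of this section is the following result.

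\begin{theorem}\label{main}
For any two curve systems $P$ and $Q$, we have $A_I(P,Q)=A_H(P,Q)$. If the pair is generic, then, for every sampling,
$$A_I(P,Q)=A_H(P,Q)=d_E(P,Q)=\delta(P,Q).$$
\end{theorem}

It remains to construct a deformation whose cost is close to $\delta(P,Q)$. In the next three lemmas, $X$ is an arbitrary weighted set disjoint from the curves. The first lemma relies on two classical facts \cite{Ep}. A contractible simple closed curve bounds an embedded disc, and two disjoint homotopic non-contractible simple closed curves bound an embedded annulus.

\begin{lem}\label{degree}
\begin{enumerate}
\item If a simple closed curve bounds a singular disc $\varphi$, then it bounds an embedded disc of weight at most $w(\varphi)$.
\item If two disjoint simple closed curves bound a singular annulus $\varphi$, then they bound an embedded annulus of weight at most $w(\varphi)$, or they bound embedded discs whose weights add up to at most $w(\varphi)$.
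\end{enumerate}
\end{lem}

\begin{proof}
(1) On the sphere, the degrees of $\varphi$ over the two complementary discs differ by one, so the image of $\varphi$ contains one of them. On any other surface, lift $\varphi$ to the universal cover, which embeds in the plane. The lift has degree $\pm1$ over a lift of the disc bounded by the curve.

(2) Lift $\varphi$ to the cover $\widetilde\Sigma$ associated with the subgroup generated by one of the curves. This cover embeds in $S^2$. The lifted boundary curves are simple and disjoint, so they cut $S^2$ into two discs and an annulus $\widetilde R$. The degree of the lift over $\widetilde R$ differs by one from its degree over each disc.

Suppose that the degree over $\widetilde R$ is zero. Then the image of the lift contains both discs. In particular the two curves are contractible, and these discs are lifts of embedded discs bounded by them. This gives the second alternative.

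Otherwise the image contains $\widetilde R$. It suffices to check that $\widetilde R$ contains a lift of an embedded annulus bounded by the two curves. This is clear on the sphere. If the curves are contractible on another surface, then $\widetilde R$ lies in a lift of the disc bounded by one of them, so it projects injectively. If they are non-contractible and $\Sigma$ is not a torus, each has only one closed lift, so $\widetilde R$ is a lift of the annulus between them. On the torus, $\widetilde R$ is a union of lifts of the two complementary annuli.
\end{proof}

\begin{lem}\label{last}
If $P\cap Q=\emptyset$ and $\delta(P,Q)<\infty$, there is an elementary deformation of type {\rm(S)} or {\rm(C)} whose regions have total weight at most $\delta(P,Q)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{degree} to a filling of least weight. Use part (2) in the closed case, and part (1) for each component in the case of arcs.
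\end{proof}

\begin{lem}\label{key}
Let $(P,Q)$ be generic, with $P\cap Q\neq\emptyset$ and $\delta(P,Q)<\infty$. There is an elementary deformation of type {\rm(B)}, with disc $B$ and result $\widehat Q$, such that
$$w(B)+\delta(P,\widehat Q)\le\delta(P,Q).$$
Its strip can be taken arbitrarily thin.
\end{lem}

\begin{proof}
Let $D$ be given by Proposition \ref{embedded}. Make it transverse to $F=P\times I$ by a small isotopy that fixes its boundary and preserves its weight. Since $D$ is embedded, $D\cap F$ consists of circles and arcs that are pairwise \emph{disjoint in $F$}. By \eqref{wall}, the endpoints of these arcs are exactly the points of $(P\cap Q)\times\{1\}$. In particular, there is at least one arc.

Each component of $F$ is a rectangle or an annulus, and each arc has both endpoints on its upper side. So each arc $\alpha$ cuts off from $F$ a disc $E$ with
$$\partial E=\alpha\cup(c\times\{1\}),\qquad c\subset P.$$
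Choose $\alpha$ so that $E$ is minimal under inclusion. The interior of $c$ is then disjoint from $Q$, because an arc starting there would stay in $E$ and cut off a smaller disc.

The endpoints of $\alpha$ lie on the same component of $D$, hence on the same component of $Q\times\{1\}$. Thus $c$ is a chord. As that component of $D$ is a disc or an annulus, $\alpha$ also cuts off from $D$ a disc $E'$ with
$$\partial E'=\alpha\cup(q\times\{1\}),\qquad q\subset Q.$$
The disc $E$ has weight zero, because it projects into $P$. Gluing $E$ to $E'$ along $\alpha$ and projecting to $\Sigma$, we obtain a singular disc of weight $w(E')$ bounded by $q\cup c$. By Lemma \ref{degree}, this curve bounds an embedded disc $B$ with
$$w(B)\le w(E').$$

Let $\widehat Q$ be the result of the corresponding deformation of type (B), with a strip that misses $X$. Glue $E$ along $\alpha$ to the closure of $D\setminus E'$. We obtain a singular surface of the same topological type as $D$, whose upper boundary is $((Q\setminus q)\cup c)\times\{1\}$. As in the proof of Proposition \ref{embedded}, it yields a filling of $(P,\widehat Q)$ with the same weight. Hence
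$$\delta(P,\widehat Q)\le w(D)-w(E')\le\delta(P,Q)-w(B).\qedhere$$
\end{proof}

We now return from weights to areas.

\begin{prop}\label{upper}
Let $(P,Q)$ be generic, with $n$ crossings. Let $K_x\ni x$, $x\in X$, be disjoint compact connected sets in the interior of $\Sigma\setminus(P\cup Q)$, with $\mu(K_x)\le w(x)$. If $N=\Sigma\setminus\bigcup_xK_x$ has measure at most $\eta$, then
$$d_E(P,Q)\le\delta(P,Q)+(n+2)\eta.$$
\end{prop}

\begin{proof}
We may assume that $\delta(P,Q)<\infty$. Apply Lemma \ref{key} until no crossing is left, which takes at most $n/2$ steps, and then apply Lemma \ref{last}. The regions used in this deformation have total weight at most $\delta(P,Q)$.

The set $N$ is a neighborhood of $P\cup Q\cup\partial\Sigma$, so we can take all the strips inside $N$. Then all intermediate curves lie in $N$. Every disc or annulus $R$ that is used has its boundary in $N$, so it contains each $K_x$ entirely or not at all. Therefore $\mu(R)\le w(R)+\mu(R\cap N)$. The strips have area at most $\eta$, and the discs $R_i$ in a deformation of type (S) are disjoint. So the cost of each elementary deformation exceeds the weight of its regions by at most $2\eta$.
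\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(P,Q)$ be generic, and fix a sampling. For any $\eta>0$, we can choose compact connected sets $K_{x_f}\subset f$ as in Proposition \ref{upper}. Hence $d_E(P,Q)\le\delta(P,Q)$. Together with Lemma \ref{lower} and Proposition \ref{realize}, this gives
$$\delta(P,Q)\le A_H(P,Q)\le A_I(P,Q)\le d_E(P,Q)\le\delta(P,Q).$$
An arbitrary pair becomes generic after an isotopy of arbitrarily small area, so the equality $A_I=A_H$ follows in general from the triangle inequality.
\end{proof}

\section{Paths and graphs with fixed vertices}\label{vertices}

Let $G$ be a finite graph without loops, multiple edges or isolated vertices. A \emph{drawing} of $G$ is an embedding of $G$ in the interior of $\Sigma$. We consider two drawings $P$ and $Q$ that agree on the vertices, and denote by $V\subset\Sigma$ the set of these vertices. An isotopy is now a homotopy through embeddings that keeps the vertices fixed, and $A_I(P,Q)$ is the infimum of the areas of such isotopies. When $G$ is a single edge, we are comparing two simple paths with common endpoints.

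For an edge $e$, let $A_H^V(P_e,Q_e)$ be the infimum of the areas of the homotopies between the paths $P_e$ and $Q_e$ that fix the endpoints and never take an interior point of the path into $V$. These homotopies may create self-crossings, and they ignore the other edges.

\begin{theorem}\label{graphs}
If $G$ is a single edge, or if $P$ and $Q$ are isotopic, then
$$A_I(P,Q)=\sum_{e}A_H^V(P_e,Q_e).$$
\end{theorem}

\begin{proof}
An isotopy restricts to an admissible homotopy of each edge, which gives the inequality $\ge$. For the converse, we may assume that the right-hand side is finite. The edges of $P$ and $Q$ have the same cyclic order at each vertex. So, after an isotopy of arbitrarily small area, the two drawings coincide near $V$. Choose an admissible homotopy $H_e$ from $Q_e$ to $P_e$ for each edge.

Take small disjoint discs $D_v$ around the vertices, with polar coordinates in which the edges are radii. Let $\Sigma'$ be the complement of their interiors. Restrict $H_e$ to a slightly shorter parameter interval, whose two ends stay inside the discs, and compose it with the radial retraction of $\Sigma\setminus V$ onto $\Sigma'$. This gives a homotopy from $Q_e\cap\Sigma'$ to $P_e\cap\Sigma'$ in $\Sigma'$, of no larger area. During this homotopy, the endpoint on $\partial D_v$ makes an integer number $k_{e,v}$ of turns. This number does not change when the discs are made smaller.

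We claim that $k_{e,v}$ depends only on $v$. There is nothing to prove for a single edge. Otherwise $|V|\ge3$, so $\chi(\Sigma')<0$. Then no nontrivial power of one boundary circle of $\Sigma'$ is freely homotopic to a power of another. Consequently all admissible homotopies from $Q_e$ to $P_e$ give the same numbers of turns, and we may compute them from an isotopy $h_t$ of the whole drawing. Two edges at $v$ form, near $v$, an arc through $v$. In a chart around $v$, the winding number of the loop $t\mapsto h_t(y)-h_t(z)$ is the same for all pairs of distinct points $y,z$ of this arc, by continuity. Taking $z=v$, and $y$ on either edge, proves the claim.

Write $k_v=k_{e,v}$. Let $Q^*$ be obtained from $Q$ by rotating each $D_v$ through $k_v$ full turns, while twisting a thin collar around it. The area of this isotopy tends to zero with the size of the discs and collars. Each arc $Q_e^*\cap\Sigma'$ is now homotopic to $P_e\cap\Sigma'$ with fixed endpoints, by a homotopy of area at most $\Area(H_e)+o(1)$.

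Choose small gates around the endpoints and apply Theorem \ref{main} in $\Sigma'$. We obtain an isotopy from $Q^*\cap\Sigma'$ to $P\cap\Sigma'$ of area at most $\sum_e\Area(H_e)+o(1)$. By Proposition \ref{realize}, each endpoint needs only two monotone moves in its gate: one to make the pair generic, and one in the last step. So the radial extension of this isotopy to the discs $D_v$ sweeps almost every point of them at most twice. Letting the discs shrink gives $A_I(P,Q)\le\sum_e\Area(H_e)$.
\end{proof}

The requirement that the homotopies avoid $V$ cannot be dropped, even for one path in the plane. The next example is a quantitative form of the known fact that homotopic paths with interior endpoints need not be isotopic \cite{Fe}.

\begin{exa}\label{gap}
Let $P$ and $\gamma$ be smooth paths in $\R^2$ from $a$ to $b$, whose union bounds a disc $U$. Let $N$ be a thin disc neighborhood of $\gamma$ that meets $P$ in two short arcs. Let $T$ be a Dehn twist about $\partial N$, supported in a collar inside $N$, and put $Q=T(P)$.

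The twist changes two subarcs of $P$. Each of them forms with its image a simple closed curve, which bounds a disc in $N$. Hence there is a homotopy with fixed endpoints from $Q$ to $P$ of area at most $2\mu(N)$.

Now let $x$ be an interior point of $U\setminus N$, and let $c_P$ be the boundary of a thin neighborhood of $P$. In the four-punctured sphere $\R^2\setminus\{a,b,x\}$, the essential curves $c_P$ and $\partial N$ are not isotopic, because $P$ and $\gamma$ are not homotopic in $\R^2\setminus\{x\}$. Their geometric intersection number is therefore nonzero. By \cite[Prop.~3.2]{FM},
$$i(T(c_P),c_P)=i(\partial N,c_P)^2\ne0.$$
An isotopy from $Q$ to $P$ that missed $x$ would make $T(c_P)$ homotopic to $c_P$, which is impossible. So every isotopy sweeps every such point $x$, and $A_I(P,Q)\ge\mu(U\setminus N)$.

As $N$ becomes thinner, the homotopy area tends to zero, whereas the lower bound for the isotopy area tends to $\mu(U)$.
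\end{exa}

\section{Computation}\label{computation}

The input is a triangulation of $\Sigma$ with $n$ triangles, whose areas are given rational numbers, together with two drawings or closed curves in its $1$-skeleton. We assume that they meet only at $V$ and at transverse crossings. Polygonal curves in the plane are brought to this form by triangulating their overlay.

\begin{theorem}\label{algorithm}
The isotopy area can be computed in polynomial time in each of the following cases:
\begin{enumerate}
\item two simple paths with common endpoints;
\item two isotopic drawings of a graph with fixed vertices;
\item two simple closed curves, when $\partial\Sigma\neq\emptyset$, and in particular in the plane.
\end{enumerate}
In cases {\rm(1)} and {\rm(2)}, if the isotopy area is finite, one can also compute in polynomial time the turns at the vertices and a sequence of elementary deformations that realize it, up to the arbitrarily small area of the turns and of the strips.
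\end{theorem}

Let $X$ contain one point in each triangle, weighted by the area of the triangle. In cases (1) and (2), let $\Sigma'$ be obtained by removing small discs $D_v$ around the vertices, and truncate the edges accordingly. In case (3), put $\Sigma'=\Sigma$. In all cases $\Sigma'$ has nonempty boundary.

Let $e$ be an edge from $a$ to $b$. Consider paths $\alpha$ in $\partial D_a$ and $\beta$ in $\partial D_b$ that close up $Q_e$ and the reverse of $P_e$ to a loop $\alpha Q_e\beta\overline{P_e}$. Let $\delta(\alpha,\beta)$ be the least weight of a singular disc in $\Sigma'$ bounded by this loop.

\begin{lem}\label{turns}
We have $A_H^V(P_e,Q_e)=\min_{\alpha,\beta}\delta(\alpha,\beta)$. If $P_e$ and $Q_e$ have $n_e$ crossings, the minimum is attained by monotone paths $\alpha,\beta$, each of which passes over an endpoint of $P_e$ at most $n_e$ times in its interior.
\end{lem}

\begin{proof}
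Given an admissible homotopy, choose the points of $X$ as in Lemma \ref{lower}, and then choose discs $D_v$ that miss them. Retracting the homotopy onto $\Sigma'$ gives a singular disc, for some $\alpha$ and $\beta$, whose weight is at most its area.

Conversely, given $\alpha$ and $\beta$, turn the ends of $Q_e$ along these paths into gates around the endpoints of $P_e$. We get a generic pair of arcs in $\Sigma'$ whose least filling weight is $\delta(\alpha,\beta)$. Its number of crossings does not depend on the size of the discs. Apply Propositions \ref{upper} and \ref{realize}, with sets $K_x$ that nearly fill the triangles, and extend the isotopy radially. As the discs shrink, we obtain admissible homotopies with areas at most $\delta(\alpha,\beta)+o(1)$. This proves the formula.

Assume that the minimum is finite, and take a shortest pair of monotone paths that attains it. Lift the loop to a loop $\widetilde\alpha\widetilde Q\widetilde\beta\overline{\widetilde P}$ in the universal cover of $\Sigma'$. The arc $\widetilde Q$ crosses at most $n_e$ lifts of $P_e$. Suppose that more than $n_e$ lifts start in the interior of $\widetilde\alpha$. Then one of them, say $\widetilde P_1$, is disjoint from $\widetilde Q$.

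This lift separates $\widetilde Q$ from $\widetilde P$, so it ends on $\widetilde\beta$. The lifted loop is therefore simple, and the lift of any singular disc bounded by the original loop covers the disc that it encloses. The part of this disc between $\widetilde Q$ and $\widetilde P_1$ projects to a singular disc for a shorter pair of paths, with no larger weight. This is a contradiction. The same argument applies to $\beta$.
\end{proof}

The least weight of a singular disc is computed by the method of Nie \cite{Nie}; see also \cite{CFMMW}. We recall it in the form that we need. Choose disjoint arcs in $\Sigma'$ of two kinds: properly embedded arcs that cut $\Sigma'$ into a disc, and one arc from each $x\in X$ to the boundary. Routing them along a spanning tree of the dual graph, rooted at the boundary, we may assume that each of them crosses each edge at most twice.

Recording the signed crossings of a loop with these arcs gives a word $u$, which represents the loop in the free group $\pi_1(\Sigma'\setminus X)$. Give weight $w(x)$ to the letter of the arc issuing from $x$, and weight $\infty$ to the letters of the first kind. Let $\|u\|$ be the least total weight of a set of letters whose deletion from $u$ leaves a freely trivial word.

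\begin{lem}\label{words}
The least weight of a singular disc in $\Sigma'$ bounded by the loop is $\|u\|$. It can be computed with $O(|u|^3)$ arithmetic operations.
\end{lem}

\begin{proof}
Deleting one letter associated with $x$ amounts to pushing the loop along the corresponding arc and once over $x$. So there is a singular disc of weight $\|u\|$ whenever this number is finite.

Conversely, put a singular disc in general position with respect to the arcs, and consider their preimage. The component that starts at a letter of $u$ ends either at an inverse letter or at a preimage of $X$. Each preimage of $X$ is the end of only one component. Delete the letters whose components end at preimages of $X$. The remaining letters are paired by disjoint arcs in the disc, so they form a freely trivial word. Hence $\|u\|$ is at most the weight of the disc.

Finally, the first letter of $u=u_1\cdots u_\ell$ is either deleted or cancelled, so
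$$\|u\|=\min\Bigl\{w(u_1)+\|u_2\cdots u_\ell\|,\ \min_{u_j=u_1^{-1}}\bigl(\|u_2\cdots u_{j-1}\|+\|u_{j+1}\cdots u_\ell\|\bigr)\Bigr\}.$$
This recursion, taken from \cite{BGKM,Nie}, is solved by dynamic programming over the subwords of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
Consider cases (1) and (2). By Theorem \ref{graphs}, it suffices to compute $A_H^V(P_e,Q_e)$ for each edge. Lemma \ref{turns} leaves $O(n^2)$ loops to be examined. Their words have length $O(n^2)$, so Lemma \ref{words} gives the value in polynomial time.

The optimal paths $\alpha,\beta$ prescribe the turns at each vertex, and these are compatible by the proof of Theorem \ref{graphs}. After performing them, we have a generic pair of curve systems in $\Sigma'$, with polynomially many crossings. For each chord $c$, Lemma \ref{words} computes the weight of the disc bounded by $q\cup c$, if there is one, and the value of $\delta$ after the corresponding deformation. By Lemma \ref{key}, for some chord the sum of these two numbers is at most the current value of $\delta$. We perform that deformation and repeat, finishing with a deformation of type (S). Each step removes at least two crossings and inserts one subarc of $P$ into the curves. So the number of steps and the lengths of all words remain polynomial.

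In case (3), Theorem \ref{main} gives $A_I(P,Q)=\delta(P,Q)$. Let $u$ and $v$ be the words of $P$ and $Q$. Cutting a singular annulus along an arc that joins its two boundary circles, we see from Lemma \ref{words} that
$$\delta(P,Q)=\min_{g,\ \pm}\ \|g\,u\,g^{-1}v^{\pm1}\|,$$
where $g$ ranges over all words. By \cite[Thms.~3.4 and 3.5]{Nie}, the minimum over $g$ can be computed by letting only the cyclic shifts of $u$ and $v^{\pm1}$ compete, which takes polynomial time. Those results are stated for finite weights. They apply after replacing $\infty$ by any number larger than the total weight of the letters of finite weight in $u$ and $v$.
\end{proof}

\end{document}
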